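\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bo}[1]{\mathbf 1_{(#1)}}

\title[Current fluctuations for tracers and hot scatterers]
{Current fluctuations for tracers and hot scatterers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lefevere and Zambotti computed the cumulant generating function of the energy
current carried by a tracer through an array of hot scatterers. It is given by
the root of an explicit equation, except on an interval where it vanishes, so
that it is not analytic out of equilibrium. We give a short and self-contained
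proof of this result. Slow flights allow one to replace the moment generating
function by a weighted count of collisions. This count is bounded from above by
a geometric series and from below by a telescoping sum. The proof uses no
renewal theorem, no Perron--Frobenius theory and no change of measure. It
covers both wandering and confined tracers.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Heat transport by collisions}
In billiard models of heat conduction, particles fly freely most of the time
and energy changes hands only at collisions. Lefevere and Zambotti \cite{LZ}
proposed a stochastic version of such systems. Scatterers with prescribed
temperatures sit on a one-dimensional lattice. A tracer travels between them
and, at each collision, receives a new speed drawn at the local temperature.
The tracer either crosses the whole array back and forth ({\it wandering}
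tracer) or stays between two neighbouring scatterers ({\it confined} tracer).

The new speed can be arbitrarily small, and a single flight lasts longer than
$t$ with probability of order $t^{-2}$. The transport of energy can therefore
be interrupted for a macroscopic time at no exponential cost. This has a strong
effect on the fluctuations of the current.

\subsection{Models and results.}
The central result of \cite{LZ}, Proposition 4.5 in the numbering of the arXiv
version, describes these fluctuations. It identifies the limit
\[
f_n(\lambda)=\lim_{t\to+\infty}\frac1t\log\E\left(e^{-\lambda J_n([0,t])}\right),
\]
where $J_n([0,t])$ is the energy carried from scatterer $n$ to scatterer $n+1$
up to time $t$. It also shows that $f_n$ has the Gallavotti--Cohen symmetry and
a flat piece. We restate it in full as Theorem \ref{main} and prove it from the
definition of the process.

The idea is the following. The expectation above is a sum over $k$ of
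contributions from the events ``exactly $k$ flights are completed by time
$t$''. Replace {\it exactly} by {\it at least}. This changes the sum by a factor
of order $t^2$ at most, since the next flight may always be a slow one. The new
sum is at least $1$, and its growth rate is determined by two elementary
inequalities.

\subsubsection{Relation to previous works}
The proof in \cite{LZ} expands the expectation in convolution powers of a
$2N\times2N$ kernel. It computes a spectral radius, normalizes the kernel by a
Perron--Frobenius eigenvector and applies the Markov renewal theorem. This is
done once outside the flat piece and again, with another normalization, inside
it. Lefevere, Mariani and Zambotti \cite{LMZ1} take the result as an input for
the large deviations of the current of a confined tracer.

For i.i.d.\ renewal-reward processes, the classical route is an exponential
tilt followed by the key renewal theorem; see Glynn and Whitt \cite{GW} and
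Tsirelson \cite{Ts}. It gives more than the growth rate, but the rewards in
\cite{Ts} are centred and there is no flat piece. General large deviation
principles allowing heavy tails are proved in \cite{LMZ2} and, from Cram\'er's
theory, in \cite{Za}. Finite-time estimates on the flat piece for a counting
process with Pareto waiting times are given in \cite{HLN}.

None of these results is used below, but several ideas are borrowed. The slow
flight comes from \cite{LZ}, where it is applied to the first flight to show
that $f_n\geq0$. The derivation of convexity and symmetry from the formula is
also essentially that of \cite{LZ}. Our upper bound is the usual exponential
Chebyshev inequality. Our telescoping sum is a form of Wald's identity
\cite{Wa} at a first passage time, as used for Lundberg-type inequalities (see
e.g.\ \cite{WCL}). The contribution of this note is to insert the slow flight
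after {\it every} collision. The two classical estimates then suffice, and no
limit theorem is needed.

\subsubsection{Organisation of the paper}
In section \ref{process} we define the wandering tracer, and in section
\ref{cgf} we state and prove the theorem. The rest of the paper is not needed
for that proof. Section \ref{origin} deduces the behaviour of $f_n$ at the
origin and compares it with Fourier's law. Section \ref{confined} treats
confined tracers and their temperature profile.

\section{Wandering tracers}

\subsection{The process and the energy current.}\label{process}
Let $N\geq1$. The scatterers are located at $0,1,\ldots,N$ and have inverse
temperatures $\beta_i=1/T_i\in\,]0,+\infty[$. After a collision, the state of
the tracer is a pair $(i,\sigma)$ made of its position and its new direction.
The successive states $X_0,X_1,\ldots$ run deterministically through the cycle
of length $2N$
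\[
(0,+1)\to\cdots\to(N-1,+1)\to(N,-1)\to\cdots\to(1,-1)\to(0,+1).
\]
The initial position and velocity determine the time $S_0\geq0$ of the first
collision and the state $X_0$.

Fix $n\in\{0,\ldots,N-1\}$. The $k$-th flight, $k\geq1$, starts from
$X_{k-1}=(i,\sigma)$, and we set
\[
b_k:=\beta_i,\qquad
\delta_k:=\bo{X_{k-1}=(n,+1)}-\bo{X_{k-1}=(n+1,-1)}.
\]
Both sequences are deterministic and $2N$-periodic. The speeds $v_k$ of the
flights are independent, and $v_k$ has density $b_k\,v\,e^{-b_kv^2/2}$ on
$]0,+\infty[$. The $k$-th flight lasts $\tau_k:=1/v_k$, so that
\begin{equation}\label{tail}
\bbP(\tau_k>t)=1-e^{-b_k/(2t^2)}\ \geq\ p(t):=1-e^{-\underline\beta/(2t^2)},
\qquad \underline\beta:=\min_i\beta_i .
\end{equation}
For $k\geq0$ let
\[
S_k:=S_0+\sum_{j=1}^k\tau_j,\qquad W_k:=\frac12\sum_{j=1}^k\delta_j\,v_j^2 .
\]
Since $\E(e^{-S_k})\to0$, we have $S_k\uparrow+\infty$ a.s. The time-integrated
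current from $n$ to $n+1$ is $0$ for $t<S_0$, and
\[
J_n([0,t]):=W_k\qquad\text{for}\quad S_k\leq t<S_{k+1}.
\]

\subsection{The cumulant generating function and its symmetry}\label{cgf}
For $\lambda\in\,]-\beta_n,\beta_{n+1}[$ and $\epsilon\geq0$ we define
\[
c_k(\lambda,\epsilon):=\E\left(e^{-\lambda\delta_kv_k^2/2-\epsilon\tau_k}\right)
=b_k\int_0^{+\infty}v\,e^{-\frac\epsilon v-(b_k+\lambda\delta_k)\frac{v^2}2}\,dv,
\]
\[
F_n(\lambda,\epsilon):=\prod_{k=1}^{2N}c_k(\lambda,\epsilon).
\]
The product has one factor for each state of the cycle. It does not depend on
$X_0$, and it is the function $F_n$ of \cite{LZ}. We set
$d:=\beta_{n+1}-\beta_n$, which may have either sign.

\begin{theorem}[Lefevere and Zambotti]\label{main}
For every initial condition and every $\lambda\in\,]-\beta_n,\beta_{n+1}[$, the
limit
\[
f_n(\lambda):=\lim_{t\to+\infty}\frac1t\log\E\left(e^{-\lambda J_n([0,t])}\right)
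\]
exists and has the following properties.
\begin{enumerate}
\item If $\lambda$ is in the closed interval with endpoints $0$ and $d$, then
$f_n(\lambda)=0$.
\item Otherwise $f_n(\lambda)$ is the unique solution $\epsilon_0>0$ of
$F_n(\lambda,\epsilon_0)=1$.
\item The function $f_n$ is convex and continuous, and
$f_n(\lambda)=f_n(d-\lambda)$.
\end{enumerate}
In particular, if $\beta_n\neq\beta_{n+1}$, then $f_n$ is not analytic at $0$
or at $d$.
\end{theorem}

\begin{proof}
The delay $S_0$ only translates $t$, so we take $S_0=0$. Fix $\lambda$ and write
$c_k(\epsilon)$ and $F(\epsilon)$ for $c_k(\lambda,\epsilon)$ and
$F_n(\lambda,\epsilon)$. The function $F$ is continuous on $[0,+\infty[$ and
decreases strictly to $0$. Since $c_k(0)=b_k/(b_k+\lambda\delta_k)$,
\begin{equation}\label{F0}
\frac1{F(0)}=\frac{(\beta_n+\lambda)(\beta_{n+1}-\lambda)}{\beta_n\beta_{n+1}}
=1-\frac{\lambda(\lambda-d)}{\beta_n\beta_{n+1}}.
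\end{equation}
Hence $\epsilon_0:=\min\{\epsilon\geq0:F(\epsilon)\leq1\}$ is $0$ in case (1),
and it is the unique positive root of $F=1$ in case (2). We have to show that
$f_n(\lambda)=\epsilon_0$.

\smallskip\noindent
{\it Slow flights}. For $t>0$ set
\[
u_k(t):=\E\left(e^{-\lambda W_k}\,\bo{S_k\leq t}\right),\qquad
U(t):=\sum_{k\geq0}u_k(t).
\]
We have
\[
\{S_k\leq t,\ \tau_{k+1}>t\}\subset\{S_k\leq t<S_{k+1}\}\subset\{S_k\leq t\},
\]
and $\tau_{k+1}$ is independent of $(W_k,S_k)$. Integrating $e^{-\lambda W_k}$
over these three events, summing over $k$ and using \eqref{tail}, we get
\begin{equation}\label{sandwich}
p(t)\,U(t)\ \leq\ \E\left(e^{-\lambda J_n([0,t])}\right)\ \leq\ U(t).
\end{equation}
As $p(t)\sim\underline\beta/(2t^2)$, it suffices to prove that
$t^{-1}\log U(t)\to\epsilon_0$.

\smallskip\noindent
{\it The upper bound}. Let $\epsilon>\epsilon_0$, so that $F(\epsilon)<1$. From
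$\bo{S_k\leq t}\leq e^{\epsilon(t-S_k)}$ and independence,
\begin{equation}\label{upper}
U(t)\leq e^{\epsilon t}\sum_{k\geq0}c_1(\epsilon)\cdots c_k(\epsilon).
\end{equation}
The series converges, because increasing $k$ by $2N$ multiplies its general term
by $F(\epsilon)$. Thus $U(t)$ is finite and
$\limsup t^{-1}\log U(t)\leq\epsilon_0$.

\smallskip\noindent
{\it The lower bound}. If $\epsilon_0=0$, it is enough that $U(t)\geq u_0(t)=1$.
Otherwise $F(\epsilon_0)=1$. Fix $t$ and set
\[
a_k:=\E\left(e^{-\lambda W_k-\epsilon_0S_k}\,\bo{S_k\leq t}\right).
\]
For $\ell=k+2N$, according to whether $S_\ell\leq t$ or $S_\ell>t$, we have
\[
e^{-\epsilon_0S_\ell}\,\bo{S_k\leq t}\ \leq\
e^{-\epsilon_0S_\ell}\,\bo{S_\ell\leq t}+e^{-\epsilon_0t}\,\bo{S_k\leq t}.
\]
Multiply by $e^{-\lambda W_\ell}$ and take expectations. The flights
$k+1,\ldots,\ell$ form a full cycle and are independent of $(W_k,S_k)$. They
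contribute the factor $F(\epsilon_0)=1$ to the left-hand side and the factor
$F(0)$ to the last term. Therefore
\[
a_k\ \leq\ a_{k+2N}+e^{-\epsilon_0t}\,F(0)\,u_k(t).
\]
Now $a_0=1$, and $0\leq a_k\leq u_k(t)\to0$ as $k\to+\infty$ because $U(t)$ is
finite. Summing over $k=0,2N,4N,\ldots$ gives
\begin{equation}\label{lower}
1\leq e^{-\epsilon_0t}\,F(0)\,U(t).
\end{equation}
Thus $\liminf t^{-1}\log U(t)\geq\epsilon_0$, which proves (1) and (2).

\smallskip\noindent
{\it Convexity and symmetry}. By H\"older's inequality, $f_n$ is a limit of
convex functions. Being finite on an open interval, it is continuous. The
function $F_n$ depends on $\lambda$ only through the product of the two
integrals with parameters $\beta_n+\lambda$ and $\beta_{n+1}-\lambda$. The map
$\lambda\mapsto d-\lambda$ exchanges these parameters, so it preserves $F_n$ and
hence $\epsilon_0$. Finally, if $d\neq0$, then $f_n$ vanishes on one side of
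each of the points $0$ and $d$ and is positive on the other side, so it is not
analytic there.
\end{proof}

\begin{rem}
The theorem also holds for any random initial condition with $S_0<+\infty$ a.s.,
for instance the stationary one. Indeed, condition on $(X_0,S_0)$. The upper
bound is uniform, since $X_0$ takes finitely many values. For the lower bound,
keep only an event $\{X_0=\alpha,\ S_0\leq L\}$ of positive probability. On this
event the conditional expectation is at least $p(t)\,U(t-L)$ for $t>L$.
\end{rem}

\subsection{Fourier's law and the behaviour at the origin}\label{origin}
We have $\E(v_k^2/2)=1/b_k$ and $\E(\tau_k)=\sqrt{\pi b_k/2}$. The mean duration
of a cycle is therefore
\[
Z_N:=\sqrt{\frac\pi2}\,\sum_{i=1}^N\left(\sqrt{\beta_{i-1}}+\sqrt{\beta_i}\right).
\]
The strong law of large numbers, applied to each residue class modulo $2N$,
gives $2NW_k/k\to T_n-T_{n+1}$ and $2NS_k/k\to Z_N$. As in \cite{LZ}, it follows
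that a.s.
\begin{equation}\label{fourier}
\cJ_n:=\lim_{t\to+\infty}\frac1t\,J_n([0,t])=\frac{T_n-T_{n+1}}{Z_N}.
\end{equation}
The conductivity is the frequency $1/Z_N$ of the cycles. The temperatures are
called {\it self-consistent} when $\cJ_n$ does not depend on $n$, which here
means that $T_n$ is affine in $n$.

\begin{prop}\label{local}
As $\lambda\to0$ with $\lambda(\lambda-d)>0$,
\[
f_n(\lambda)\sim\frac{\lambda(\lambda-d)}{\beta_n\beta_{n+1}Z_N}.
\]
In particular, if $d>0$, then $f_n$ has left derivative $-\cJ_n$ and right
derivative $0$ at the origin. If $T_n=T_{n+1}=T$, then
$f_n(\lambda)\sim T^2\lambda^2/Z_N$.
\end{prop}

\begin{proof}
Set
\[
\Theta_\lambda:=\sum_{k=1}^{2N}\tau_k\,\sqrt{1+\lambda\delta_k/b_k}.
\]
Rescaling $v$ in the integral defining $c_k$ gives
$F_n(\lambda,\epsilon)=F_n(\lambda,0)\,\E(e^{-\epsilon\Theta_\lambda})$. By
\eqref{F0}, the equation for $f_n$ in case (2) becomes
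\begin{equation}\label{root}
\E\left(1-e^{-f_n(\lambda)\Theta_\lambda}\right)
=\frac{\lambda(\lambda-d)}{\beta_n\beta_{n+1}}.
\end{equation}
Divide by $f_n(\lambda)$, which tends to $0$ with $\lambda$. The integrand on
the left converges to $\Theta_0$, and it is bounded by
$\Theta_\lambda\leq2\Theta_0$ for small $\lambda$. Since $\E(\Theta_0)=Z_N$, the
claim follows by dominated convergence.
\end{proof}

The last assertion of the proposition is the Green--Kubo relation of \cite{LZ}:
at equilibrium, the coefficient of $\lambda^2$ is $T^2$ times the conductivity.

\begin{rem}
A separate statement in the arXiv version of \cite{LZ}, Proposition 4.8, asserts
that $f_n$ is analytic at $0$ at equilibrium. This cannot hold. Indeed, for
$d=0$, equation \eqref{root} gives
\[
R(\lambda):=f_n(\lambda)\,\E(\Theta_\lambda)-\frac{\lambda^2}{\beta_n^2}
=\E\left(e^{-f_n(\lambda)\Theta_\lambda}-1+f_n(\lambda)\Theta_\lambda\right).
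\]
The function $\E(\Theta_\lambda)$ is even and analytic near $0$, so $R$ is even,
and $R=o(\lambda^2)$ by Proposition \ref{local}. If $f_n$ were analytic, we would
get $R=O(\lambda^4)=O(f_n^2)$. But Fatou's lemma and \eqref{tail} give
$\liminf_{\lambda\to0}R/f_n^2\geq\frac12\E(\Theta_0^2)=+\infty$. This does not
affect Theorem \ref{main} or the value of the quadratic coefficient.
\end{rem}

\section{Confined tracers}\label{confined}

\subsection{Fluctuations of the current.}
A tracer confined to $[n,n+1]$ is a wandering tracer for the array made of the
two scatterers $n$ and $n+1$. Theorem \ref{main} and Proposition \ref{local}
therefore apply to it, with $N=1$ and
\[
F_n(\lambda,\epsilon)=\beta_n\beta_{n+1}
\int_0^{+\infty}v\,e^{-\frac\epsilon v-(\beta_n+\lambda)\frac{v^2}2}\,dv
\int_0^{+\infty}v\,e^{-\frac\epsilon v-(\beta_{n+1}-\lambda)\frac{v^2}2}\,dv.
\]

\subsection{The temperature profile.}
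Place one confined tracer in each of the $N$ intervals and set
$s_n:=\sqrt{T_n}$. Applied to each interval, formula \eqref{fourier} reads
\[
\cJ_n=-\sqrt{2/\pi}\ s_n\,s_{n+1}\,(s_{n+1}-s_n).
\]
The nonlinear limiting profile is obtained in \cite{LZ} by a compactness
argument. It also follows, with a rate, from an algebraic identity.

\begin{prop}
Fix $T_0=T_L>0$ and $T_N=T_R>0$. Any self-consistent temperatures satisfy,
uniformly in $n$,
\[
T_n^{3/2}=T_L^{3/2}+\frac nN\left(T_R^{3/2}-T_L^{3/2}\right)+O(N^{-2}).
\]
\end{prop}

\begin{proof}
By assumption, $c:=s_ns_{n+1}(s_{n+1}-s_n)$ does not depend on $n$. Thus $(s_n)$
is monotone and lies between $s_0$ and $s_N$. Its increments have the same sign
and are comparable to each other, so they are all $O(1/N)$. Hence
\[
s_{n+1}^3-s_n^3=3c+(s_{n+1}-s_n)^3=3c+O(N^{-3}).
\]
Summing gives $s_n^3=s_0^3+3cn+O(N^{-2})$, and the case $n=N$ eliminates $c$.
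\end{proof}

\section{Conclusions and prospects.}
The formula for the cumulant generating function follows from the three
inequalities \eqref{sandwich}, \eqref{upper} and \eqref{lower}. They use only
the independence and periodicity of the flights, the finiteness of
$F_n(\lambda,0)$, and the fact that the tails of the flight times decay more
slowly than any exponential. The Maxwellian form of the speeds is needed only to
locate the flat piece and to obtain the symmetry.

It would be interesting to apply the same argument to scatterers that reflect or
transmit at random, an extension proposed in \cite{LZ}. Cycles would then be
replaced by excursions from a fixed state. Their exponential moments can be
infinite, and we have not treated this case.

\begin{thebibliography}{99}

\bibitem{GW} P.~W. Glynn and W. Whitt,
{\it Large deviations behavior of counting processes and their inverses},
Queueing Systems {\bf 17} (1994), 107--128.

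\bibitem{HLN} H. Horii, R. Lefevere and T. Nemoto,
{\it Large time asymptotic of heavy tailed renewal processes},
arXiv:2106.03182.

\bibitem{LMZ1} R. Lefevere, M. Mariani and L. Zambotti,
{\it Large deviations of the current in stochastic collisional dynamics},
arXiv:1007.2664.

\bibitem{LMZ2} R. Lefevere, M. Mariani and L. Zambotti,
{\it Large deviations for renewal processes},
arXiv:1009.2659.

\bibitem{LZ} R. Lefevere and L. Zambotti,
{\it Hot scatterers and tracers for the transfer of heat in collisional dynamics},
arXiv:0904.0020.

\bibitem{Ts} B. Tsirelson,
{\it From uniform renewal theorem to uniform large and moderate deviations for
renewal-reward processes},
Electron. Commun. Probab. {\bf 18} (2013), no. 52, 1--13.

\bibitem{Wa} A. Wald,
{\it On cumulative sums of random variables},
Ann. Math. Statist. {\bf 15} (1944), 283--296.

\bibitem{WCL} G.~E. Willmot, J. Cai and X.~S. Lin,
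{\it Lundberg inequalities for renewal equations},
Adv. Appl. Probab. {\bf 33} (2001), 674--689.

\bibitem{Za} M. Zamparo,
{\it Large deviation principles for renewal-reward processes},
arXiv:2111.01679.

\end{thebibliography}

\end{document}
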